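\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\action}{\curvearrowright}
\newcommand{\res}{\upharpoonright}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Measure reducibility and diagonal products]{Measure reducibility and smooth diagonal products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Conley--Miller theorem that, under measure reducibility, the countable Borel equivalence relations strictly above $\Ezero$ have no countable basis, and indeed none of cardinality less than the continuum. The proof rests on an explicit one-parameter family of actions whose pairwise diagonal products are smooth.
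\end{abstract}

\maketitle

\part*{Introduction}

Two dichotomies describe the bottom of the Borel reducibility hierarchy. By \cite{Silver}, equality on $\R$ reduces to every Borel equivalence relation with uncountably many classes. By \cite{HKL}, the relation $\Ezero$ of eventual equality on $2^\N$ reduces to every Borel equivalence relation that does not reduce to equality on $\R$. Higher up there are uncountable antichains of countable Borel equivalence relations \cite{AK}, even of treeable ones \cite{Hjorth}. Antichains alone do not exclude a third dichotomy, since their members could have a common lower bound strictly above $\Ezero$. For measure reducibility, such a dichotomy was ruled out by Conley and Miller \cite[Theorem 1]{CM}.

Their proof takes place within the orbit equivalence relation of $\mathrm{SL}_2(\Z) \action \mathbb{T}^2$. From the hyperfiniteness of the action on the circle they derive a rigidity property, and from this a separability property. They then prove a stratification theorem for treeable relations, and thin out the resulting chain of subequivalence relations by a Baire category argument. The method is developed further in \cite{CMfree}.

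The goal of this paper is to show that a different choice of examples makes most of these steps unnecessary. We need only two observations. The first is that if uncountably many actions of a countable group have smooth pairwise diagonal products, then every common lower bound of their orbit equivalence relations is measure hyperfinite. The second is that one obtains such actions by deforming the modular group, the verification being an entrywise comparison of positive two-by-two matrices.

\section*{Basic notions}

Let $E$ and $F$ be Borel equivalence relations on standard Borel spaces $X$ and $Y$. We call $E$ \emph{countable} or \emph{finite} when each of its classes is. A map $\phi \colon X \to Y$ is a \emph{homomorphism} from $E$ to $F$ if $x \mathrel{E} x' \implies \phi(x) \mathrel{F} \phi(x')$, and a \emph{reduction} if the converse implication holds as well. Reductions of countable relations are countable-to-one. The relation $E$ is \emph{smooth} if it has a Borel reduction to equality on some standard Borel space, and \emph{hyperfinite} if $E = \bigcup_{n \in \N} E_n$ for finite Borel equivalence relations $E_0 \subseteq E_1 \subseteq \cdots$.

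Given a Borel probability measure $\mu$ on $X$, we call $E$ \emph{$\mu$-hyperfinite}, or \emph{$\mu$-reducible} to $F$, when its restriction to some $\mu$-conull Borel set is hyperfinite, or has a Borel reduction to $F$. When this holds for every $\mu$, we call $E$ \emph{measure hyperfinite}, or \emph{measure reducible} to $F$. We call $E$ \emph{weakly $\mu$-reducible} to $F$ when its restriction to some $\mu$-conull Borel set has a countable-to-one Borel homomorphism to $F$.

We write $E_\Gamma^Y$ for the orbit equivalence relation of an action $\Gamma \action Y$. A product of two $\Gamma$-spaces always carries the \emph{diagonal} action $\gamma \cdot (y, z) = (\gamma \cdot y, \gamma \cdot z)$.

\section*{Bases}

A \emph{basis} for a class of equivalence relations under measure reducibility is a subfamily $\calB$ such that, for each $F$ in the class, some member of $\calB$ is measure reducible to $F$. By \cite{DJK, HKL}, a countable Borel equivalence relation lies strictly above $\Ezero$ under measure reducibility exactly when it is not measure hyperfinite. The following is therefore the result in question, in the sharper form given in the section on bases of \cite{CM}.

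\begin{introtheorem}[Conley--Miller] \label{intro:basis}
Suppose that $\calB$ is a basis, under measure reducibility, for the countable Borel equivalence relations that are not measure hyperfinite. Then $|\calB|$-many countable sets suffice to cover $\R$. In particular, $|\calB| \ge 2^{\aleph_0}$.
\end{introtheorem}

We deduce it from a statement about explicit actions of the free group $\Ftwo$ on conull subsets of $\PSL(\R) / \PSL(\Z)$.

\begin{introtheorem} \label{intro:family}
There are non-measure-hyperfinite equivalence relations $E_t$, for $t \in (0, \infty)$, induced by free Borel actions of $\Ftwo$, with the following property. Whenever $E$ is a countable Borel equivalence relation and $\mu$ is a Borel probability measure for which $E$ is not $\mu$-hyperfinite, there are only countably many $t$ such that $E$ is weakly $\mu$-reducible to $E_t$.
\end{introtheorem}

The machinery of \cite{CM} has further consequences, concerning the structure inside an arbitrary projectively separable relation. We neither use nor reprove these.

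\section*{Earlier work}

Both of our observations adapt known ideas. The proof of Proposition \ref{separability} uses separability to find homomorphisms whose cocycles nearly agree. It is a stripped-down form of the passage from projective rigidity to projective separability in \cite{CM}, and related separability arguments appear earlier in \cite{GP, Hjorth}. Ioana and Shalom \cite{IS} proved a hyperfinite-or-rigid alternative, with respect to Haar measure, for subequivalence relations of the kind of orbit equivalence relations that we consider. The passage to the left-right action on the ambient group, and the comparison of two points through their quotient, can be found there.

Our representations are the familiar ones obtained by opening the cusp of the modular surface. Deformations that uniformly lengthen all closed geodesics go back to Thurston \cite{Thurston}, and their connection with proper left-right actions on $\PSL(\R)$ is well known in anti-de Sitter geometry; see the work of Danciger, Gu\'eritaud, and Kassel \cite{DGK, GK}. Propositions \ref{domination} and \ref{products} are an elementary instance of this phenomenon, which we prove directly. What appears to be new is the use of such properness, between different members of a family, as a substitute for both projective rigidity and stratification.

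\part{Preliminaries}

This part lists the standard facts on which the proof depends. We work in ZFC.

\section{Countable Borel equivalence relations}

\begin{theorem}[Lusin--Novikov] \label{LN}
Suppose that $X$ and $Y$ are standard Borel spaces and $R \subseteq X \times Y$ is a Borel set with countable non-empty vertical sections. Then $R$ is the union of the graphs of countably many Borel functions from $X$ to $Y$.
\end{theorem}

\begin{proof}
See \cite[Theorem 18.10]{Kechris}.
\end{proof}

\begin{theorem}[Dougherty--Jackson--Kechris] \label{hypersmooth}
The union of an increasing sequence of smooth countable Borel equivalence relations on a standard Borel space is hyperfinite.
\end{theorem}

\begin{proof}
See \cite[Theorem 5.1]{DJK}.
\end{proof}

\begin{proposition} \label{nonamenable}
Suppose that $\Ftwo \action X$ is a free Borel action on a standard Borel space, preserving a Borel probability measure $\mu$. Then $E_{\Ftwo}^X$ is not $\mu$-hyperfinite.
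\end{proposition}

\begin{proof}
This is true of every non-amenable countable group, by \cite[Proposition 2.5]{JKL}.
\end{proof}

\begin{proposition} \label{closed}
Suppose that a countable group $\Gamma$ acts by homeomorphisms on a Polish space $Y$, with closed orbits. Then $E_\Gamma^Y$ is smooth.
\end{proposition}

\begin{proof}
Let $(U_n)_{n \in \N}$ be a base for the topology. A closed set is determined by which $U_n$ it meets, so $y \mapsto \{ n \in \N \mid y \in \Gamma \cdot U_n \}$ is a Borel reduction to equality on $2^\N$.
\end{proof}

\section{The modular group}

Set $G = \PSL(\R)$ and $\Lambda = \PSL(\Z)$. As $\Lambda$ is a lattice in $G$, there is a $G$-invariant Borel probability measure $m$ on $G / \Lambda$, and a Borel set is $m$-null exactly when its preimage in $G$ is Haar null (see \cite[Chapter 9]{EW}).

\begin{proposition} \label{free}
Suppose that $h \in G \setminus \{1\}$. Then the set of points of $G / \Lambda$ fixed by $h$ is $m$-null.
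\end{proposition}

\begin{proof}
As $G$ is a connected Lie group with trivial center, the centralizer of $h$ is a closed subgroup of smaller dimension, hence Haar null. Now $h$ fixes $g \Lambda$ if and only if $g^{-1} h g = \lambda$ for one of the countably many $\lambda \in \Lambda$. For each $\lambda$, the set of such $g$ is empty or a coset of the centralizer.
\end{proof}

Set $\Delta = \langle a, b \mid a^2 = b^3 = 1 \rangle$. The kernel of the natural map $\Delta \to \Z/2\Z \times \Z/3\Z$ is free of rank two (see \cite[\S I.1.3]{Serre}), and we identify it with $\Ftwo$.

For $g \in G$, let $\norm{g}$ be the sum of the absolute values of the entries of either matrix representing $g$. This function is continuous, and satisfies $\norm{gh} \le \norm{g} \norm{h}$ and $\norm{g^{-1}} = \norm{g} \ge 1$.

\part{Tools}

In \S\ref{section:separability}, we show that smooth diagonal products force common lower bounds to be hyperfinite almost everywhere. In \S\ref{section:deformation}, we construct actions with such products. The two sections are independent.

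\section{Separability} \label{section:separability}

No invariance or ergodicity is required of the measure in the following fact.

\begin{proposition} \label{separability}
Suppose that $\Gamma$ is a countable group, $I$ is an uncountable set, and $(\Gamma \action Y_t)_{t \in I}$ are Borel actions on standard Borel spaces such that $E_\Gamma^{Y_s \times Y_t}$ is smooth for all distinct $s, t \in I$. Suppose also that $E$ is a countable Borel equivalence relation on a standard Borel space $X$, $\mu$ is a Borel probability measure on $X$, and $E$ is weakly $\mu$-reducible to $E_\Gamma^{Y_t}$ for all $t \in I$. Then $E$ is $\mu$-hyperfinite.
\end{proposition}

\begin{proof}
By Theorem \ref{LN}, the relation $E$ is the union of the graphs of Borel functions $f_n \colon X \to X$, for $n \in \N$. For each $t \in I$, fix a $\mu$-conull Borel set $C_t \subseteq X$ and a countable-to-one Borel homomorphism $\phi_t$ from $E \res C_t$ to $E_\Gamma^{Y_t}$. Enumerate $\Gamma$, and define Borel functions $c_{t,n} \colon X \to \Gamma$ as follows. If $x, f_n(x) \in C_t$, then $c_{t,n}(x)$ is the first element of $\Gamma$ for which
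\begin{equation} \label{cocycle}
  c_{t,n}(x) \cdot \phi_t(x) = \phi_t(f_n(x)).
\end{equation}
Otherwise, $c_{t,n}(x) = 1$.

Let $L$ be the space of Borel functions from $X$ to $\Gamma$, with the pseudo-metric $d(c, c') = \mu(\{ x \in X \mid c(x) \neq c'(x) \})$. It is separable: given a countable algebra generating the Borel sets, the functions with finite range whose fibers lie in the algebra are dense. So $L^\N$ has a countable base. Put $c_t = (c_{t,n})_{n \in \N} \in L^\N$. Only countably many $t \in I$ can be the unique index for which $c_t$ belongs to a given member of this base, as that member varies. Hence there exists $t \in I$ such that every neighborhood of $c_t$ contains $c_s$ for some $s \neq t$.

For each $k \in \N$, we can therefore choose $t_k \in I \setminus \{t\}$ such that $d(c_{t,n}, c_{t_k,n}) < 2^{-k}$ for all $n \le k$. The Borel--Cantelli lemma gives a $\mu$-conull Borel set $C \subseteq C_t \cap \bigcap_{k \in \N} C_{t_k}$ such that, for all $x \in C$ and $n \in \N$,
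\begin{equation} \label{eventually}
  c_{t,n}(x) = c_{t_k,n}(x) \text{ for all but finitely many } k.
\end{equation}

Let $F_k$ be the equivalence relation on $C$ obtained by pulling back $E_\Gamma^{Y_t \times Y_{t_k}}$ through $x \mapsto (\phi_t(x), \phi_{t_k}(x))$. It is smooth because $t_k \neq t$, and countable because $\Gamma$ is countable and $\phi_t$ is countable-to-one. A countable intersection of smooth relations is smooth, as witnessed by the product of the reductions. So Theorem \ref{hypersmooth} shows that
\[
  F = \bigcup_{j \in \N} \bigcap_{k \ge j} F_k
\]
is hyperfinite.

Suppose now that $x, y \in C$ are $E$-related, and fix $n$ with $y = f_n(x)$. By \eqref{cocycle} and \eqref{eventually},
\[
  c_{t,n}(x) \cdot (\phi_t(x), \phi_{t_k}(x)) = (\phi_t(y), \phi_{t_k}(y))
\]
for all but finitely many $k$, so $x \mathrel{F} y$. Thus $E \res C \subseteq F$. Intersecting $E$ with the finite relations witnessing the hyperfiniteness of $F$, we see that $E \res C$ is hyperfinite.
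\end{proof}

\section{Deformation} \label{section:deformation}

For each real number $t > 0$, define a homomorphism $\rho_t \colon \Delta \to G$ by
\[
  \rho_t(a) = \pm \begin{pmatrix} \sinh t & -\cosh t \\ \cosh t & -\sinh t \end{pmatrix}
  \quad \text{and} \quad
  \rho_t(b) = \pm \begin{pmatrix} 0 & 1 \\ -1 & -1 \end{pmatrix}.
\]
This is legitimate, as both matrices have determinant one, the square of the first is minus the identity, and the cube of the second is the identity.

\begin{proposition} \label{domination}
Suppose that $0 < s < t$ and $M > 0$. Then only finitely many $\delta \in \Delta$ satisfy $\norm{\rho_t(\delta)} \le M \norm{\rho_s(\delta)}$.
\end{proposition}

\begin{proof}
Multiplying out, we obtain
\[
  \rho_t(ab) = \pm \begin{pmatrix} \cosh t & e^t \\ \sinh t & e^t \end{pmatrix}
  \quad \text{and} \quad
  \rho_t(ab^2) = \pm \begin{pmatrix} e^t & \sinh t \\ e^t & \cosh t \end{pmatrix}.
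\]
The displayed entries are positive and strictly increasing in $t$, so there exists $\kappa > 1$ such that each is at least $\kappa$ times its value at $s$. It follows that if $w$ is a product of $n$ factors from $\{ab, ab^2\}$, then $\norm{\rho_t(w)} \ge \kappa^n \norm{\rho_s(w)}$.

Every $\delta \in \Delta$ is a word in which $a$ alternates with elements of $\{b, b^2\}$. Hence $\delta = uwv$, where $u \in \{1, b, b^2\}$, $v \in \{1, a\}$, and $w$ is a product of $n \ge 0$ factors as above. Let $K$ bound the norms of the images of $1, a, b, b^2$ under $\rho_s$ and $\rho_t$. If $\norm{\rho_t(\delta)} \le M \norm{\rho_s(\delta)}$, then
\begin{align*}
  \kappa^n \norm{\rho_s(w)} \le \norm{\rho_t(w)}
    & \le K^2 \norm{\rho_t(\delta)} \\
    & \le K^2 M \norm{\rho_s(\delta)} \le K^4 M \norm{\rho_s(w)}.
\end{align*}
So $\kappa^n \le K^4 M$. This bounds $n$, leaving finitely many possibilities for $\delta$.
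\end{proof}

From now on, let $\Gamma = \Ftwo \times \Lambda$, and let $Y_t$ denote $G$ equipped with the action of $\Gamma$ given by
\[
  (\delta, \lambda) \cdot g = \rho_t(\delta) \, g \, \lambda^{-1}.
\]

\begin{proposition} \label{products}
Suppose that $s, t > 0$ are distinct. Then $E_\Gamma^{Y_s \times Y_t}$ is smooth.
\end{proposition}

\begin{proof}
By symmetry, we can assume that $s < t$. By Proposition \ref{closed}, we need only check that the orbit of each $(g, h) \in Y_s \times Y_t$ is closed. Suppose that the points $(g_n, h_n) = (\delta_n, \lambda_n) \cdot (g, h)$ converge in $G \times G$. Then $\norm{g_n}$ and $\norm{h_n}$ are bounded, and
\[
  \lambda_n = g_n^{-1} \rho_s(\delta_n) g
  \quad \text{and} \quad
  \rho_t(\delta_n) = h_n g_n^{-1} \rho_s(\delta_n) g h^{-1}.
\]
The second equation yields $M > 0$ such that $\norm{\rho_t(\delta_n)} \le M \norm{\rho_s(\delta_n)}$ for all $n$, so $\delta_n$ takes only finitely many values, by Proposition \ref{domination}. The first equation then shows that $\norm{\lambda_n}$ is bounded. Having integer entries, $\lambda_n$ also takes only finitely many values. The same is therefore true of $(g_n, h_n)$, so the limit belongs to the orbit.
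\end{proof}

\part{Applications}

It remains to combine Propositions \ref{separability} and \ref{products}.

\section{Bases}

\begin{proof}[Proof of Theorem \ref{intro:family}]
Fix $t > 0$. If $\rho_t(\delta) = 1$, then $\norm{\rho_t(\delta)} = 2 \le 2 \norm{\rho_{t/2}(\delta)}$, so the kernel of $\rho_t$ is finite, by Proposition \ref{domination}. As $\Ftwo$ is torsion-free, $\rho_t$ is injective on $\Ftwo$.

Let $\Ftwo$ act on $G / \Lambda$ through $\rho_t$, and let $Z_t$ be the invariant Borel set of points with trivial stabilizer. The action preserves $m$, and $m(Z_t) = 1$ by Proposition \ref{free}. Proposition \ref{nonamenable} therefore shows that $E_t = E_{\Ftwo}^{Z_t}$ is not measure hyperfinite.

By Theorem \ref{LN}, there is a Borel map $\sigma \colon G / \Lambda \to G$ selecting a point from each coset. As the orbits of $\Gamma \action Y_t$ are the double cosets $\rho_t(\Ftwo) g \Lambda$, the restriction of $\sigma$ to $Z_t$ is an injective reduction of $E_t$ to $E_\Gamma^{Y_t}$.

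Suppose now that $E$ is a countable Borel equivalence relation which is weakly $\mu$-reducible to $E_t$ for all $t$ in an uncountable set $I \subseteq (0, \infty)$. Composing with $\sigma$, we see that $E$ is weakly $\mu$-reducible to $E_\Gamma^{Y_t}$ for all $t \in I$. By Propositions \ref{separability} and \ref{products}, it is $\mu$-hyperfinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:basis}]
For each $E \in \calB$, let $I_E$ be the set of $t > 0$ such that $E$ is measure reducible to $E_t$. As $\calB$ is a basis and no $E_t$ is measure hyperfinite, these sets cover $(0, \infty)$.

Given $E \in \calB$, fix a Borel probability measure $\mu$ for which $E$ is not $\mu$-hyperfinite. Then $E$ is $\mu$-reducible, and so weakly $\mu$-reducible, to $E_t$ for all $t \in I_E$. By Theorem \ref{intro:family}, the set $I_E$ is countable. Thus $(0, \infty)$, and with it $\R$, is covered by $|\calB|$-many countable sets. In particular $2^{\aleph_0} \le |\calB| \cdot \aleph_0$, so $|\calB| \ge 2^{\aleph_0}$.
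\end{proof}

\begin{remark}
The same proof applies to every class of non-measure-hyperfinite countable Borel equivalence relations containing all of the $E_t$, such as the treeable ones, or those induced by free Borel actions of $\Ftwo$. It also applies when reductions are replaced with countable-to-one homomorphisms in the definition of a basis.
\end{remark}

\end{document}
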